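\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\def\qed{\quad$\Box$\medskip}
\def\lan{\langle}\def\ran{\rangle}
\def\E{\mathbf{E}}\def\P{\mathbf{P}}\def\R{\mathbb{R}}

\begin{document}

\noindent{\Large\bf Optimal Entrance Spaces for Skew Convolution Semigroups}

\medskip
\noindent{\Large\bf and the Kwapie\'n--Sch\"utt Inequality}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} Dawson and Li showed that a centered skew convolution semigroup with second moments on a Hilbert space becomes differentiable on the space of square integrable entrance paths, and that its Ornstein-Uhlenbeck process is c\`adl\`ag on a further enlargement. We give sharp forms of both statements. On any separable Banach space and for any $0\le p<\infty$, a continuous skew convolution semigroup with $p$th moments has a c\`adl\`ag strong Markov realization on the space of $p$-integrable entrance paths, and no smaller space serves all such semigroups. The case $p=0$ involves no moment condition. The extension to this space is differentiable, up to a translation, whenever the Banach space has type $p$ and satisfies the Kwapie\'n--Sch\"utt inequality. For spaces isomorphic to their own $\ell_r$-sum these conditions are also necessary, and we identify the critical order of smoothing that restores differentiability. On $L^q$ with $q>2$ this order is $1/2-1/q$.

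\bigskip

\section{Introduction}

Suppose that $B\ne\{0\}$ is a real separable Banach space carrying a strongly continuous semigroup $(T_t)_{t\ge0}$ of bounded linear operators. By a {\it skew convolution semigroup} (SC-semigroup) we mean a family $(\mu_t)_{t\ge0}$ of probability measures on $B$ such that
\begin{equation}\label{1.1}
\mu_{r+t}=(T_t\mu_r)*\mu_t,\qquad r,t\ge0.
\end{equation}
The kernels $Q^\mu_t(x,\cdot)=\delta_{T_tx}*\mu_t$ then form a {\it generalized Mehler semigroup}, and a Markov process with these transitions is an Ornstein-Uhlenbeck process (OU-process). We call $(\mu_t)$ {\it continuous} if $\mu_t\to\delta_0$ weakly as $t\to0$. This is automatic for centered and for symmetric SC-semigroups. We call it {\it differentiable} if
\begin{equation}\label{1.2}
\hat\mu_t(a)=\exp\Big\{-\int_0^t\psi(T_u^*a)du\Big\},\qquad t\ge0,\ a\in B^*,
\end{equation}
where $\psi$ is the exponent of a L\'evy process $Y$ in $B$, that is, $\E e^{i\lan Y_t,a\ran}=e^{-t\psi(a)}$. The OU-process is then driven by the noise $Y$.

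Under a differentiability assumption, Bogachev {\it et al} \cite{BRS} and Fuhrman and R\"ockner \cite{FR} constructed regular OU-processes on enlargements of a Hilbert state space. The assumption can fail \cite{DLSS,N,SS}, and so can right continuity in the original space \cite{BG,DLSS}. Conditions for regularity in the original space were given recently by Beznea {\it et al} \cite{BCR}. On a Hilbert space $H$, Dawson {\it et al} \cite{DLSS} represented SC-semigroups with absolutely continuous linear part by entrance laws. From this Dawson and Li \cite{DL} deduced two statements about centered SC-semigroups with second moments. First, they extend to differentiable ones on the space $\tilde H$ of locally square integrable entrance paths. Second, their OU-processes have c\`adl\`ag strong Markov realizations on an extrapolation space $\bar H$ of $\tilde H$. An account is given in Li \cite[Chapter 11]{L}. These proofs depend on the Hilbertian description of Gaussian covariances and L\'evy measures. On Banach spaces, Jurek \cite{J} obtained (\ref{1.2}) for continuous SC-semigroups when the generator is bounded.

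The purpose of this paper is to find the exact scope of the two statements of \cite{DL}. In section 2 we introduce the spaces $\tilde B_p$ of locally $p$-integrable entrance paths, $0\le p<\infty$, with $\tilde H_2=\tilde H$. In section 3 we show that every continuous SC-semigroup with moments of order $p$ has a c\`adl\`ag strong Markov realization on $\tilde B_p$ itself, and that $\tilde B_p$ is the smallest space with this property. No centering and no assumption on $B$ are needed, and for $p=0$ there is no moment condition. (In the setting of \cite{DL}, the existence part also follows from the first statement above and Kotelenez's theorem \cite{Ko}, because the shift on $\tilde H$ is quasi-contractive.)

Differentiability, in contrast, depends on the geometry of $B$. The relevant property is an inequality which Kwapie\'n and Sch\"utt \cite{KS} found in their study of subspaces of $L^1$, in the form given by Naor and Schechtman \cite{NS}. In section 4 we translate it into an inequality for L\'evy processes. In section 5 we prove that it implies, together with type $p$, that the extension to $\tilde B_p$ is differentiable up to a translation. In particular this covers every continuous SC-semigroup on a Hilbert space, where the optimal space is $\tilde H_{p\wedge2}$. In section 6 we prove the converse for spaces isomorphic to their own $\ell_r$-sum. Thus an arbitrary $B$ satisfies the inequality if and only if the extension theorem holds on $\ell_1(B)$. When the inequality fails, the growth of its constants gives the critical order of smoothing that restores differentiability. Section 7 treats Lebesgue spaces. We do not characterize the extension property for individual spaces without the sum structure, where the inequality need not be necessary. At a positive critical order both outcomes occur, and we decide between them only for particular spaces.

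\section{Entrance spaces}

Fix $\omega\ge0$ with $\|T_t\|\le Ce^{\omega t}$ and put $K=\sup_{t\le1}\|T_t\|$. We write $A$ for the generator and $(U_\beta)_{\beta>\omega}$ for the resolvent, fix $\alpha>\omega$, and set $U=U_\alpha$. The letter $C$ denotes constants which may change from line to line. For a random vector let $\|\xi\|_q=(\E\|\xi\|^q)^{1/q}$. An F-space is a complete metrizable topological vector space. L\'evy processes are c\`adl\`ag and start from zero. We recall that the exponent of a L\'evy process in $B$ is sequentially weak* continuous and bounded on bounded sets. A {\it simple random walk} is a real L\'evy process that moves by symmetric jumps $\pm1$ at total rate one.

As in \cite{DL}, an {\it entrance path} is a map $x:(0,\infty)\to B$ with $x(s+t)=T_tx(s)$. Put
\[
[x]_0=\int_0^1(1\wedge\|x(s)\|)ds,\qquad [x]_p=\int_0^1\|x(s)\|^pds,\quad 0<p<\infty.
\]
Let $\tilde B_p$ be the set of entrance paths with $[x]_p<\infty$, with the topology of $L^p([0,1];B)$. So $\tilde B_0$ consists of all entrance paths. A bounded operator $G$ commuting with $(T_t)$ acts on $\tilde B_p$ by $(Gx)(s)=Gx(s)$. In particular $T_t$ acts as the shift. For $y\in B$ let $Jy=\{T_sy:s>0\}$.

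\begin{lemma}\label{l2.1}
Each $\tilde B_p$ is a separable F-space on which the evaluations are continuous, and $\tilde B_0$ has the topology of pointwise convergence. The semigroup $(T_t)$ is strongly continuous on $\tilde B_p$, and $J:B\to\tilde B_p$ is a continuous injection with dense range.
\end{lemma}

{\it Proof.} For $u\le s\le1$ we have $\|x(s)\|\le K\|x(u)\|$. Hence for $p>0$ and $0<s\le1$,
\begin{equation}\label{2.1}
s\|x(s)\|^p\le K^p[x]_p,\qquad s(1\wedge\|x(s)\|)\le K[x]_0,\qquad [x]_0\le s+K\|x(s)\|.
\end{equation}
A Cauchy sequence therefore converges pointwise to an entrance path, so $\tilde B_p$ is closed in $L^p([0,1];B)$. By dominated convergence, $T_tx=Jx(t)\to x$ in $\tilde B_p$ as $t\to0$. All the assertions follow. \qed

By the Lusin--Souslin theorem, the evaluations generate the Borel $\sigma$-algebra of $\tilde B_p$, the set $JB$ is Borel, and $J^{-1}$ is measurable. We say $(\mu_t)$ has {\it moments of order} $p$ if $\int\|x\|^p\mu_t(dx)<\infty$ for all $t$. For $p=0$ this is no restriction. It is {\it centered} if it has first moments and all its means vanish.

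\begin{lemma}\label{l2.2}
An SC-semigroup is continuous if it is symmetric, if it is centered, or if $t\mapsto\mu_t$ is Borel measurable. For a continuous SC-semigroup the map $t\mapsto\mu_t$ is weakly continuous.
\end{lemma}

{\it Proof.} In the symmetric case, $\mu_1=\mu_t*T_t\mu_{1-t}$ gives $\mu_t(\Gamma^c)\le2\mu_1(\Gamma^c)$ for $t\le1$ and closed convex $\Gamma$. So $\{\mu_t:t\le1\}$ is tight. If $t_n\to0$ and $\mu_{t_n}\to\rho$, then $\mu_{2t_n}\to\rho*\rho$. Since $|\hat\mu_t(a)|$ is monotone in $t$, we get $|\hat\rho|^2=|\hat\rho|$. Thus $|\hat\rho|\equiv1$, and $\rho=\delta_0$ by symmetry. In the centered case $\int\|x\|\mu_t(dx)$ is at most the first moment of the symmetrization of $\mu_t$. That moment tends to zero by the first case and the tail bound above.

In the measurable case, $t\mapsto\mu_t$ is continuous on some compact set $\Delta$ of positive measure. Let $h_n\to0$. By Steinhaus' theorem, for large $n$ there is $t_n\in\Delta$ with $t_n+h_n\in\Delta$, and we may assume $t_n\to t$. Both $\mu_{t_n+h_n}$ and $T_{h_n}\mu_{t_n}$ tend to $\mu_t$. By (\ref{1.1}), $\{\mu_{h_n}\}$ is tight and each limit point $\rho$ satisfies $\mu_t*\rho=\mu_t$. So $\hat\rho=1$ near the origin and $\rho=\delta_0$. The last assertion follows from $\mu_t=\mu_r*T_r\mu_{t-r}$. \qed

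Given a L\'evy process $Y$ in $\tilde B_p$, let $\psi_s$ denote the exponent of the $B$-valued L\'evy process $Y(s)=\{Y_t(s):t\ge0\}$. We say $(\mu_t)$ is {\it differentiable on $\tilde B_p$ up to a translation} if there are such a process $Y$ and a continuous map $t\mapsto b_t\in\tilde B_0$ with $b_{r+t}=T_tb_r+b_t$ such that
\begin{equation}\label{2.2}
\hat\mu_t(T_s^*a)=\exp\Big\{i\lan b_t(s),a\ran-\int_0^t\psi_s(T_u^*a)du\Big\},\qquad s>0,\ t\ge0,\ a\in B^*.
\end{equation}
If $b\equiv0$, we say it is {\it differentiable on} $\tilde B_p$. This means exactly that the extension $(J\mu_t)$ satisfies (\ref{1.2}) on $\tilde B_p$. Indeed, let $f$ be a continuous linear functional on $\tilde B_p$ and $a=f\circ J$, so that $f(T_sx)=\lan x(s),a\ran$. If $\Psi$ is the exponent of $Y$, letting $s\to0$ in (\ref{2.2}) gives
\begin{equation}\label{2.3}
\widehat{J\mu_t}(f)=\exp\Big\{-\int_0^t\Psi(f\circ T_u)du\Big\}.
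\end{equation}
Conversely, (\ref{2.3}) for $f(x)=\lan x(s),a\ran$ is (\ref{2.2}) with $b\equiv0$. For a Hilbert space and $p=2$, formula (\ref{2.3}) is the conclusion of \cite[Theorem 3.3]{DL}.

\section{Ornstein-Uhlenbeck processes}

Let $X$ be an OU-process in $B$ with $X_0=0$. For each $r$, the process $\{X_{r+t}-T_tX_r:t\ge0\}$ is a copy of $X$ independent of $\{X_u:u\le r\}$. We use two classical facts about a stochastically continuous process $Z$ in $B$ with independent increments and $Z_0=0$. It has a c\`adl\`ag modification \cite[Theorem A.1.1]{JV}, and this modification satisfies
\begin{equation}\label{3.1}
\P\Big\{\sup_{t<v}\|Z_t\|>3\lambda\Big\}\le3\sup_{t<v}\P\{\|Z_t\|>\lambda\};
\end{equation}
see \cite[Proposition 1.1.1]{KW}.

\begin{theorem}\label{t3.1}
Let $0\le p<\infty$ and let $(\mu_t)$ be a continuous SC-semigroup with moments of order $p$. Then $JX$ has a modification $\tilde X$ which is c\`adl\`ag in $\tilde B_p$, and $\E\sup_{t\le l}[\tilde X_t]_p<\infty$ for all $l$. For every $x\in\tilde B_p$ the process $T_tx+\tilde X_t$ is strong Markov with transition kernels $\delta_{T_tx}*J\mu_t$. Conversely, an SC-semigroup is continuous whenever $JX$ has a right continuous modification in $\tilde B_0$.
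\end{theorem}

{\it Proof.} By Lemma \ref{l2.2}, $(\mu_t)$ is tight on bounded time intervals. Since
\[
X_t-X_r=(T_{t-r}-I)X_r+(X_t-T_{t-r}X_r),
\]
the process $X$ is stochastically continuous. For rational $u>0$ the process $\{T_{u-t}X_t:0\le t\le u\}$ has independent increments. Let $Z^u$ be its c\`adl\`ag modification. Outside one null set, $Z^v_t=T_{v-u}Z^u_t$ for all rational $u\le v$ and all $t\le u$. The same formula therefore defines $Z_t^v$ consistently for all real $v>t$. Set $\tilde X_t(s)=Z_t^{t+s}$. This is an entrance path, and $\tilde X_t=JX_t$ a.s. Given $t_0$ and $s$, choose a rational $u\in(t_0,t_0+s)$. For $t$ near $t_0$ we have $\tilde X_t(s)=T_{t+s-u}Z_t^u$. Hence $\tilde X$ is c\`adl\`ag in $\tilde B_0$.

Now let $p>0$ and $N=l+1$. Choose $m$ such that $T_t\mu_{N-t}\{\|x\|>m\}\le1/2$ for all $t\le N$. From $\mu_N=\mu_t*T_t\mu_{N-t}$ we get
\[
\mu_t\{\|x\|>\lambda+m\}\le2\mu_N\{\|x\|>\lambda\},\qquad t\le N.
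\]
By (\ref{3.1}), the $p$th moments of $Z^*(v)=\sup_{t<v}\|Z_t^v\|$ are bounded for $v\le N$. Thus
\[
\E\int_0^NZ^*(v)^pdv<\infty.
\]
By dominated convergence, $t\mapsto\{1_{\{v>t\}}Z_t^v:0\le v\le N\}$ is a.s.\ c\`adl\`ag in $L^p([0,N];B)$. The map $(t,g)\mapsto g(t+\cdot)$ is jointly continuous from $[0,l]\times L^p([0,N];B)$ to $L^p([0,1];B)$. So $\tilde X$ is c\`adl\`ag in $\tilde B_p$ and satisfies the moment bound.

The process $T_tx+\tilde X_t$ is Markov with the stated kernels. They preserve bounded continuous functions, so right continuity gives the strong Markov property. For the converse, each map $t\mapsto T_s\mu_t$, $s>0$, is right continuous. Hence $\mu_t=\lim_nT_{1/n}\mu_t$ is Borel in $t$, and Lemma \ref{l2.2} applies. \qed

If $x=Jy$, the process lies a.s.\ in $JB$ at each fixed time, and applying $J^{-1}$ gives the OU-process started from $y$. The next theorem shows that the state space is optimal for every $B$, $(T_t)$ and $p$.

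\begin{theorem}\label{t3.2}
Let $0\le p<\infty$ and let $\iota$ be a continuous linear map from $B$ to a separable F-space $F$. The following are equivalent:

{\rm(i)} $\iota X$ has a c\`adl\`ag modification whenever $(\mu_t)$ is continuous and has moments of order $p$;

{\rm(ii)} $\iota X$ has a right continuous modification whenever $(\mu_t)$ is symmetric and has moments of order $p$;

{\rm(iii)} $\iota=\tilde\iota J$ for a continuous linear map $\tilde\iota:\tilde B_p\to F$.
\end{theorem}

{\it Proof.} By Theorem \ref{t3.1} and Lemma \ref{l2.2}, it remains to show that (ii) implies (iii). Let $x\in\tilde B_p$ and let $\eta$ be a simple random walk with first jump time $\tau$. Then $X_t=\int_{(0,t)}x(t-u)d\eta_u$ is an OU-process. Its marginals are symmetric compound Poisson laws with moments of order $p$. By (ii), $\iota x(t-\tau)$ a.s.\ converges as $t\downarrow\tau$ through the rationals. Since $x$ is continuous, $\tilde\iota x=\lim_{s\to0}\iota x(s)$ exists. The Banach--Steinhaus theorem for F-spaces shows that $\tilde\iota$ is continuous, and clearly $\tilde\iota J=\iota$. \qed

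\section{Kwapie\'n--Sch\"utt spaces}

Let $(\varepsilon_j)$ be independent symmetric signs. Following \cite{NS}, we call $B$ a (linear) {\it KS space} if there is $C$ such that for all $n$ and all $z_{jk}\in B$,
\begin{equation}\label{4.1}
\frac1n\sum_{j=1}^n\E\Big\|\sum_{k=1}^n\varepsilon_kz_{jk}\Big\|\le C\,\E\Big\|\sum_{j=1}^n\varepsilon_jz_{jk_j}\Big\|,
\end{equation}
where the $k_j$ are uniform on $\{1,\dots,n\}$ and independent of each other and of the signs. The space $L^1$ is a KS space \cite{KS,NS}. Hence so are its subspaces, which include Hilbert space and $L^r$ for $1\le r\le2$.

Recall that $B$ has {\it type} $p$ if $\E\|\sum\varepsilon_jx_j\|^p\le C\sum\|x_j\|^p$, and {\it cotype} $q$ if $\sum\|x_j\|^q\le C\E\|\sum\varepsilon_jx_j\|^q$. Every space has type $p$ for $0<p\le1$, and by convention for $p=0$. No non-zero space has type $p>2$.

In this section $L^1,\dots,L^n$ are independent symmetric L\'evy processes in $B$ with L\'evy measures $\Pi_j$. We put $S=\sum_jL^j_{1/n}$ and $\Pi=n^{-1}\sum_j\Pi_j$. Let $\kappa_n$ be the least constant such that
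\begin{equation}\label{4.2}
\frac1n\sum_{j=1}^n\E\|L_1^j\|\le\kappa_n\E\|S\|
\end{equation}
for all such families. Then $1\le\kappa_n\le n$, and we define
\[
\theta(B)=\limsup_{n\to\infty}\frac{\log\kappa_n}{\log n}\in[0,1].
\]
We shall often use that $\|\xi\|_q\le\|\xi+\zeta\|_q$ for $q\ge1$, and $\P\{\|\xi\|>\lambda\}\le2\P\{\|\xi+\zeta\|>\lambda\}$, when $\zeta$ is symmetric and independent of $\xi$. Given $\sigma>0$, write $L^j=M^j+N^j$, where $N^j$ is the sum of the jumps of norm greater than $\sigma$. These are independent symmetric L\'evy processes. Let $S'=\sum_jM^j_{1/n}$. The first lemma is a version of Hoffmann-J{\o}rgensen's truncation argument.

\begin{lemma}\label{l4.1}
Suppose that $\P\{\|S\|>\sigma\}\le1/8$. Then $\Pi\{\|x\|>\lambda\}\le4\P\{\|S\|>\lambda\}$ for $\lambda\ge\sigma$, and $\|S'\|_q\le C_q\sigma$ for all $q<\infty$. If $B$ has type $p>0$, then $n^{-1}\sum_j\E\|N_1^j\|^p\le C\E\|S\|^p$.
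\end{lemma}

{\it Proof.} The process $\sum_jL^j_{t/n}$ has L\'evy measure $\Pi$. Changing the sign of its first jump of norm greater than $\lambda$ preserves its law. Hence
\[
1-\exp(-\Pi\{\|x\|>\lambda\})\le2\P\{\|S\|>\lambda\}\le1/4,
\]
which gives the first bound. The process $S'_t=\sum_jM^j_{t/n}$ has jumps of norm at most $\sigma$, and L\'evy's inequality gives $\P\{\sup_{t\le1}\|S_t'\|>\sigma\}\le1/2$. By the strong Markov property, $\P\{\sup_{t\le1}\|S'_t\|>2k\sigma\}\le2^{-k}$, which gives the second bound. Finally, conditioning on the jumps up to their signs, we have
\[
\frac1n\sum_j\E\|N_1^j\|^p\le C\int_{\|x\|>\sigma}\|x\|^p\Pi(dx),
\]
and the integral is at most $4\E\|S\|^p$ by the first bound. \qed

The case $n=1$ shows that a symmetric L\'evy process $M$ with jumps bounded by $\sigma$ satisfies
\begin{equation}\label{4.3}
\|M_t\|_q\le C_q(\sigma+\E\|M_t\|)<\infty.
\end{equation}

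\begin{lemma}\label{l4.2}
Fix $n$ and $1\le q<\infty$. If $n^{-1}\sum_j\E\|L^j_1\|\le\kappa\|S\|_q$ for all families with bounded jumps, then $\kappa_n\le C_q(1+\kappa)$. If $B$ has type $p\ge1$ and cotype $q$, then $\kappa_n\le Cn^{1/p-1/q}$.
\end{lemma}

{\it Proof.} Take $\sigma=8\E\|S\|$, apply the hypothesis to the $M^j$, and use Lemma \ref{l4.1} with $p=1$. This proves the first assertion. For the second, type $p$ gives $\E\|L_1^j\|\le Cn^{1/p}\|L^j_{1/n}\|_q$. H\"older's inequality and cotype $q$ give $n^{-1}\sum_j\|L^j_{1/n}\|_q\le Cn^{-1/q}\|S\|_q$. So the first assertion applies. \qed

\begin{lemma}\label{l4.3}
The space $B$ is a KS space if and only if $\kappa:=\sup_n\kappa_n<\infty$. In this case $B$ has cotype $2$, and for $w_j\ge0$ with $\sum_jw_j\le1$ we have
\begin{equation}\label{4.4}
\sum_jw_j\E\|L_1^j\|\le\kappa\,\E\Big\|\sum_jL^j_{w_j}\Big\|.
\end{equation}
\end{lemma}

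{\it Proof.} Applying (\ref{4.1}) to $z_{jk}=L^j_{k/n}-L^j_{(k-1)/n}$ and taking expectations gives $\kappa_n\le C$.

Suppose that $\kappa<\infty$. Apply (\ref{4.2}) to a list of $m$ processes consisting of $\lfloor mw_j\rfloor$ independent copies of each $L^j$, completed with zeros. Letting $m\to\infty$ gives (\ref{4.4}). For non-zero $x_j\in B$, take $w_j=\|x_j\|^2/\sum_i\|x_i\|^2$, and let $L^j$ be $w_j^{-1/2}x_j$ times a real Brownian motion. Then (\ref{4.4}) says that $B$ has Gaussian cotype $2$. By results of Maurey and Pisier \cite[Section 9.2, in particular Proposition 9.14]{LT}, $B$ has cotype $2$, and
\begin{equation}\label{4.5}
\E\Big\|\sum_j\zeta_jx_j\Big\|\le C\|\zeta_1\|_4\,\E\Big\|\sum_j\varepsilon_jx_j\Big\|
\end{equation}
for all i.i.d.\ symmetric real variables $\zeta_j$ and all $x_j\in B$.

Given $(z_{jk})$, let $L^j=\sum_k\eta^{jk}z_{jk}$ with independent simple random walks $\eta^{jk}$. Jensen's inequality gives $\E\|\sum_k\varepsilon_kz_{jk}\|\le C\E\|L_1^j\|$. On the other hand, $L^j_{1/n}$ is a sum of $\nu_j$ independent copies of $\xi_j=\varepsilon_jz_{jk_j}$, where $\nu_j$ is Poisson with mean one. By (\ref{4.5}),
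\[
\E\|S\|\le\sum_{i\ge1}\E\Big\|\sum_j1_{\{\nu_j\ge i\}}\xi_j\Big\|\le C\sum_{i\ge1}\P\{\nu_1\ge i\}^{1/4}\,\E\Big\|\sum_j\xi_j\Big\|.
\]
The series converges, so (\ref{4.2}) implies (\ref{4.1}). \qed

\begin{lemma}\label{l4.4}
If $B$ is a KS space of type $p>0$, then $n^{-1}\sum_j\E\|L_1^j\|^p\le C\E\|S\|^p$, where $C$ depends only on $B$ and $p$.
\end{lemma}

{\it Proof.} By scaling we may assume $\E\|S\|^p=1/8$, and we take $\sigma=1$. By Lemma \ref{l4.1}, $\E\|S'\|\le C_1$, and it suffices to bound $n^{-1}\sum_j\E\|M_1^j\|^p$ by a constant. For $p\le1$ this follows from (\ref{4.2}) and Jensen's inequality.

Let $p>1$ and $\lambda=2\kappa C_1$. Let $\Delta$ be the set of $j$ with $\E\|M_1^j\|>\lambda$. For $j\in\Delta$ choose $t_j\in(0,1)$ with $\E\|M^j_{t_j}\|=\lambda$, and put $t_j=1$ otherwise. We claim that $w:=\sum_{j\in\Delta}(nt_j)^{-1}\le1$. If not, apply (\ref{4.4}) to the processes $t\mapsto M^j_{t_jt}$, $j\in\Delta$, with weights $(nt_jw)^{-1}$. This gives the contradiction
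\[
\lambda\le\kappa\,\E\Big\|\sum_{j\in\Delta}M^j_{1/(nw)}\Big\|\le\kappa\,\E\|S'\|\le\lambda/2.
\]
So $n^{-1}\sum_jt_j^{-1}\le2$. By type $p$ and (\ref{4.3}),
\[
\E\|M_1^j\|^p\le C\lceil1/t_j\rceil\,\E\|M^j_{t_j}\|^p\le C(1+\lambda)^p/t_j.
\]
Averaging over $j$ completes the proof. \qed

\section{Differentiable extensions}

Give $D(A)$ the graph norm. For a L\'evy process $L$ in $D(A)$ put
\[
\Phi_t(L)=L_t+\int_0^tT_{t-u}AL_udu,\qquad
\Phi_t^n(L)=\sum_{j=1}^nT_{t-jt/n}(L_{jt/n}-L_{(j-1)t/n}).
\]
Summation by parts shows that $\Phi^n_t(L)\to\Phi_t(L)$ pathwise, with $\|\Phi_t^n(L)\|\le C\sup_{u\le t}\|L_u\|_{D(A)}$. So the law of $\Phi_t(L)$ is given by (\ref{1.2}), with $\psi$ the exponent of $L$. If $L$ is symmetric with $p$th moments in $D(A)$, the convergence also holds in $p$th mean, by L\'evy's inequality. We omit the subscript when $t=1$.

Let $(\mu_t)$ be continuous and let $\tilde X$ be given by Theorem \ref{t3.1}. The idea of recovering a driving L\'evy process from (\ref{1.1}) is familiar from \cite{J,JV}. Here we first recover a smoothed noise by setting
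\[
V_t=U\tilde X_t+(I-\alpha U)\int_0^t\tilde X_udu,
\]
where the integral is taken at each $s>0$ separately. Below, $G$ denotes a bounded operator commuting with $(T_t)$, so that $(G\mu_t)$ is again an SC-semigroup.

\begin{lemma}\label{l5.1}
The process $V$ is a L\'evy process in $\tilde B_0$, and $U^2\tilde X_t(s)=\Phi_t(UV(s))$. If $GV_t=UY_t+tz$ for a L\'evy process $Y$ in $\tilde B_p$ and some $z\in\tilde B_0$, then $(G\mu_t)$ satisfies {\rm(\ref{2.2})} with $b_t=z-T_tz+\alpha\int_0^tT_uz\,du$.
\end{lemma}

{\it Proof.} Since $I-\alpha U=-AU$, we have $UT_tx+(I-\alpha U)\int_0^tT_ux\,du=Ux$. Hence $V_{r+t}-V_r$ is obtained from $\{\tilde X_{r+u}-T_u\tilde X_r:u\ge0\}$ in the same way as $V_t$ is from $\tilde X$. So $V$ has stationary independent increments.

Put $f=U^2\tilde X(s)$ and $L=UV(s)$. Both are c\`adl\`ag in $D(A)$, and $f_t-L_t=\int_0^tAf_udu$. The continuous function $u\mapsto T_{t-u}(f_u-L_u)$ has the bounded right derivative $T_{t-u}AL_u$. Integrating gives $f_t=\Phi_t(L)$.

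Under the last hypothesis, note that $Ub_t=\int_0^tT_uz\,du$. Thus $b_{r+t}=T_tb_r+b_t$ and
\[
U^2G\tilde X_t(s)=\Phi_t(U^2Y(s))+U^2b_t(s).
\]
This proves (\ref{2.2}) for $a$ in the range of $(U^*)^2$. A general $a$ is the bounded weak* limit, as $\beta\to\infty$, of the elements $(\beta U_\beta^*)^2a$ of that range. \qed

Taking $G=U$ and $Y=V$, we see that $(U\mu_t)$ is always differentiable on $\tilde B_0$. To remove the smoothing we need a priori estimates. For $p>0$ we say $G$ {\it satisfies} $(E_p)$ if there is $C$ such that
\[
\E[JGL_1]_p\le C\,\E\|\Phi(L)\|^p
\]
for all symmetric L\'evy processes $L$ with $p$th moments in $D(A)$. We say $G$ {\it satisfies} $(E_0)$ if there is $C$ such that
\[
\E[JGL_1]_0\le C\sigma+5\P\{\|\Phi(L)\|\ge\sigma\}^{1/2}
\]
for all $\sigma>0$ and all symmetric L\'evy processes $L$ in $D(A)$. The fractional powers of $U$ are $U^0=I$ and
\[
U^\theta=\int_0^\infty g(t)T_tdt,\qquad g(t)=t^{\theta-1}e^{-\alpha t}/\Gamma(\theta),\quad 0<\theta\le1.
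\]

\begin{lemma}\label{l5.2}
{\rm(a)} If $B$ is a KS space of type $p>0$, then $I$ satisfies $(E_p)$.

{\rm(b)} If $\theta(B)<\theta\le1$, then $U^\theta$ satisfies $(E_1)$.

{\rm(c)} If $G$ satisfies $(E_q)$ for some $q\ge1$, then it satisfies $(E_0)$.
\end{lemma}

{\it Proof.} (a) Let the $L^j$ be independent, with $L^j$ distributed as $T_{1-j/n}L$. Then $S$ has the law of $\Phi^n(L)$. Apply Lemma \ref{l4.4} and let $n\to\infty$.

(b) Put $\Lambda_n=n\int_0^{1/n}T_udu$. Divide the increments in $\Phi^{nm}(L)$ into $n$ consecutive groups of size $m$. Permuting them cyclically within each group preserves the law of the sum. The average of the $m$ sums so obtained is $\Phi^n(m^{-1}\sum_{i=0}^{m-1}T_{i/(nm)}L)$. Letting $m\to\infty$ we get $\E\|\Phi^n(\Lambda_nL)\|\le\E\|\Phi(L)\|$. By (\ref{4.2}),
\begin{equation}\label{5.1}
\E[J\Lambda_nL_1]_1\le\frac Kn\sum_{j=0}^{n-1}\E\|T_{j/n}\Lambda_nL_1\|\le K\kappa_n\E\|\Phi(L)\|.
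\end{equation}
Let $g_m$ be the step function obtained by averaging $g$ over the intervals $[ih,(i+1)h)$ with $h=2^{-m}$, and let $g_{-1}=0$. Then
\[
\int_0^\infty|g-g_m|e^{\omega t}dt\le C\int_0^hg\,dt+Ch\int_h^\infty|g'|e^{\omega t}dt\le C2^{-m\theta}.
\]
Therefore $U^\theta=\sum_{m\ge0}G_m\Lambda_{2^m}$, where $G_m=h\sum_{i\ge0}(g_m-g_{m-1})(ih)T_{ih}$ commutes with $(T_t)$ and has norm at most $C2^{-m\theta}$. Since $\sum_m2^{-m\theta}\kappa_{2^m}<\infty$, the assertion follows from (\ref{5.1}).

(c) Let $\delta=\P\{\|\Phi(L)\|\ge\sigma\}$. We may assume $\delta<1/16$, so that $\P\{\|\Phi^n(L)\|>\sigma\}<1/16$ for large $n$. Fix $0<l\le1$ and let $\lambda$ be the rate of the jumps $x$ of $L$ with $\|T_lx\|>K\sigma$. Such a jump has $\|T_ux\|>\sigma$ for all $u\le l$. Applying Lemma \ref{l4.1} to the family used in (a) and letting $n\to\infty$, we get $l\lambda\le4\delta$.

Remove these jumps from $L$. Remove also the jumps whose graph norm exceeds a level so high that their rate is at most $\sigma$. The remaining process $M$ is symmetric and has all moments in $D(A)$, and $\P\{M_1\ne L_1\}\le4\delta/l+\sigma$. The jumps of $T_{1-j/n}T_lM$ are bounded by $K^2\sigma$, and for large $n$,
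\[
\P\{\|\Phi^n(T_lM)\|>K^2\sigma\}\le2\P\{\|\Phi^n(L)\|>\sigma\}\le1/8.
\]
By Lemma \ref{l4.1}, $\|\Phi(T_lM)\|_q\le C\sigma$, with $C$ independent of $l$. Now $(E_q)$ gives $\E\int_l^1\|T_uGM_1\|du\le C\sigma$. Hence $\E[JGL_1]_0\le l+4\delta/l+C\sigma$, and we let $l\downarrow\sqrt\delta$. \qed

\begin{lemma}\label{l5.3}
Suppose that $G$ satisfies $(E_p)$, $0\le p<\infty$, and that $(\mu_t)$ is continuous with moments of order $p$. Then $(G\mu_t)$ is differentiable on $\tilde B_p$ up to a translation. No translation is needed if $(\mu_t)$ is symmetric, or if it is centered and $p\ge1$.
\end{lemma}

{\it Proof.} Let $P_\beta=(\beta U_\beta)^2$. These operators tend boundedly and strongly to $I$ as $\beta\to\infty$. By the resolvent equation, $P_\beta=U^2R_\beta$ with $R_\beta=\beta^2(I+(\alpha-\beta)U_\beta)^2$. Put $D_\beta=UR_\beta$, so that $UD_\beta=P_\beta$.

Suppose first that $(\mu_t)$ is symmetric. Then so is $V$. For $p>0$, Theorem \ref{t3.1} and (\ref{2.1}) show that $V(s)$ has $p$th moments. Apply $(E_p)$ to $L=(D_\beta-D_\gamma)V(s)$. By Lemma \ref{l5.1}, $\Phi(L)=(P_\beta-P_\gamma)T_sX_1$. Letting $s\to0$ we obtain, for $p>0$,
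\[
\E[(D_\beta-D_\gamma)GV_1]_p\le C\,\E\|(P_\beta-P_\gamma)X_1\|^p.
\]
In the same way $\E[D_\beta GV_1]_p\le C\E\|P_\beta X_1\|^p$. For $p=0$ the right side of the display is replaced by $C\sigma+5\P\{\|(P_\beta-P_\gamma)X_1\|\ge\sigma\}^{1/2}$, with $\sigma$ arbitrary. In both cases $D_\beta GV_1$ converges in probability in $\tilde B_p$ to some $W$ with $\E[W]_p<\infty$, and $UW=\lim P_\beta GV_1=GV_1$.

In general, apply this to the difference of $X$ and an independent copy $X'$. The injection $U:\tilde B_p\to\tilde B_0$ has a Borel range and a Borel inverse. By Fubini's theorem we can fix a value $z\in\tilde B_0$ of $GV_1'$ such that
\begin{equation}\label{5.2}
GV_1-z=UW\quad\mbox{a.s.},\qquad \E[W]_p<\infty,
\end{equation}
for some random element $W$ of $\tilde B_p$. In the symmetric case we take $z=0$. In the centered case with $p\ge1$ we have $\E V_1(s)=0$, hence $z=-U\E W$, and we replace $(z,W)$ by $(0,W-\E W)$.

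The processes $Y^\beta_t=D_\beta(GV_t-tz)$ are L\'evy processes in $\tilde B_0$, and $Y_1^\beta=P_\beta W\to W$ by (\ref{5.2}). By Montgomery-Smith's maximal inequality for sums of i.i.d.\ vectors \cite{M}, every L\'evy process $L$ in $B$ satisfies
\begin{equation}\label{5.3}
\P\Big\{\sup_{t\le1}\|L_t\|>30\lambda\Big\}\le9\P\{\|L_1\|>\lambda\}.
\end{equation}
Apply this to $Y^\beta(s)-Y^\gamma(s)$. It shows that $Y^\beta$ converges in probability, locally uniformly in $t$, to a L\'evy process $Y$ in $\tilde B_0$ with $Y_1=W$ and $UY_t=GV_t-tz$. For $p>0$, (\ref{5.3}) also gives
\[
\E\int_0^1\sup_{t\le1}\|Y_t(s)\|^pds\le C\E[W]_p<\infty.
\]
So $Y$ is c\`adl\`ag in $\tilde B_p$ by dominated convergence, and Lemma \ref{l5.1} applies. \qed

\begin{theorem}\label{t5.1}
Let $B$ be a KS space of type $p$, where $0\le p\le2$. Then every continuous SC-semigroup with moments of order $p$ is differentiable on $\tilde B_p$ up to a translation. No translation is needed if it is symmetric or centered.
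\end{theorem}

{\it Proof.} Combine Lemma \ref{l5.2}(a),(c) with Lemma \ref{l5.3}. For a centered semigroup and $p<1$, use the case $p=1$ and the continuous inclusion $\tilde B_1\subset\tilde B_p$. \qed

\begin{theorem}\label{t5.2}
Let $B=H$ be a Hilbert space and let $0\le p<\infty$.

{\rm(a)} Every continuous SC-semigroup with moments of order $p$ is differentiable on $\tilde H_{p\wedge2}$, up to a translation which can be omitted in the symmetric and centered cases.

{\rm(b)} Let $F$ be a separable F-space whose dual separates points. Suppose that $H$ is continuously embedded in $F$ and that $(T_t)$ extends to a strongly continuous semigroup on $F$. If every symmetric SC-semigroup on $H$ with moments of order $p$ satisfies {\rm(\ref{1.2})} on $F$, then the embedding extends to a continuous embedding of $\tilde H_{p\wedge2}$ in $F$.

{\rm(c)} For each continuous SC-semigroup there is a weight $0<w\le1$ with the following property. On the Hilbert space $\tilde H_w$ of entrance paths with $\int_0^1w(s)\|x(s)\|^2ds<\infty$, the process $\tilde X$ is c\`adl\`ag and $(J\mu_t)$ is the convolution of a degenerate and a differentiable SC-semigroup.
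\end{theorem}

{\it Proof.} Part (a) is a special case of Theorem \ref{t5.1}.

(b) Take $x\in\tilde H_{p\wedge2}$. Let $\eta$ be a simple random walk if $p\le2$, and a Brownian motion if $p>2$. The laws of $\int_0^tx(u)d\eta_u$ form a symmetric SC-semigroup with moments of order $p$. Let $Y$ be its driving process in $F$. Differentiating (\ref{1.2}) shows that $\eta_1x(s)$ has the law of $T_sY_1$. If $s_n\to0$, these laws are tight in $F$, so $\{x(s_n)\}$ is relatively compact in $F$. A limit point $y$ satisfies $T_ty=x(t)$ for all $t>0$. Hence $x(t)\to y$ as $t\to0$. The map $x\mapsto y$ is injective, and it is continuous by the Banach--Steinhaus theorem.

(c) Take $Y$ and $b$ from (a) with $p=0$. Let $\xi_m$ be the supremum of $\|\tilde X_t(s)\|+\|Y_t(s)\|+\|b_t(s)\|$ over $t\le m$ and $2^{-m}\le s\le1$. Choose $0<w_m\le1$ with $\P\{w_m\xi_m^2>1\}\le2^{-m}$, and put $w=w_m$ on $(2^{-m},2^{1-m}]$. The proof of Lemma \ref{l2.1} applies to $\tilde H_w$. By the Borel--Cantelli lemma and dominated convergence, $\tilde X$ and $Y$ are c\`adl\`ag and $b$ is continuous in $\tilde H_w$. The derivation of (\ref{2.3}) now applies to $\delta_{-b_t}*J\mu_t$. \qed

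The operator $U^\theta$ identifies $B$ with its completion for the norm $\|U^\theta\cdot\|$. So the next result gives differentiability on the entrance space of the extrapolation space of order $\theta$, which does not depend on the choice of $\alpha$.

\begin{theorem}\label{t5.3}
Let $B$ be arbitrary, and let $\theta(B)<\theta\le1$ or $\theta=1$. For every continuous SC-semigroup, $(U^\theta\mu_t)$ is differentiable on $\tilde B_0$ up to a translation. In particular this holds for $1/p-1/q<\theta\le1$ if $B$ has type $p\ge1$ and cotype $q$.
\end{theorem}

{\it Proof.} The case $\theta=1$ was noted after Lemma \ref{l5.1}. For the rest use Lemma \ref{l5.2}(b),(c) and Lemmas \ref{l5.3} and \ref{l4.2}. \qed

\section{Non-differentiable extensions}

We now show that the hypotheses of the last section are sharp. The semigroups below approximate the rotation group of the circle. That group was used for other counterexamples on stochastic convolutions by Dettweiler and van Neerven \cite{DN}.

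\begin{lemma}\label{l6.1}
Let $B$ be isomorphic to $\ell_r(B)$ for some $1\le r<\infty$, and let $0\le p<\infty$ and $0\le\theta\le1$. Suppose that $(U^\theta\mu_t)$ is differentiable on $\tilde B_p$ up to a translation, for every bounded strongly continuous semigroup on $B$ and every associated symmetric SC-semigroup with moments of all orders. Then $\kappa_n\le Cn^\theta$. If $\theta=0$, then $B$ also has type $p$.
\end{lemma}

{\it Proof.} We take $\alpha=1$. For $0<s\le1$ put $\rho(s)=s^{1/p}$ if $p>0$, and $\rho(s)=1_{\{s=1\}}$ if $p=0$. By (\ref{2.1}), $\sup_s\rho(s)\|x(s)\|<\infty$ for $x\in\tilde B_p$. A {\it block} consists of a contraction semigroup with bounded generator on some $\ell_r^N(B)$, together with a symmetric L\'evy process $L$ with bounded jumps in that space.

{\it Step 1.} We claim that there is one constant $C$ such that, for all blocks,
\begin{equation}\label{6.1}
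\rho(s)\|T_sU^\theta L_1\|_r\le C\|\Phi(L)\|_r,\qquad0<s\le1.
\end{equation}
If not, after scaling there are blocks $L^{(m)}$ and times $s_m$ with
\[
\E\|\Phi(L^{(m)})\|^r<2^{-m},\qquad\rho(s_m)^r\E\|T_{s_m}U^\theta L_1^{(m)}\|^r>m.
\]
Replace the $m$th block by the direct sum of $k$ independent copies, each multiplied by $k^{-1/r}$. By the law of large numbers, for $k$ large enough we then have
\[
\big\|\,\|\Phi(L^{(m)})\|^r\big\|_m<2^{-m},\qquad\P\{\rho(s_m)^r\|T_{s_m}U^\theta L_1^{(m)}\|^r>m\}\ge1/2.
\]
The direct sum of all these semigroups is a strongly continuous contraction semigroup on $\ell_r(B)$, which we identify with $B$. Take the blocks independent and let $\mu_t$ be the law of $(\Phi_t(L^{(m)}))_{m\ge1}$. By the first bound, $\mu_1$ is carried by $\ell_r(B)$ and has moments of all orders. The same holds for $t\le1$ by symmetry, and then for all $t$ by (\ref{1.1}).

Let $Y$ be the process in (\ref{2.2}) for $(U^\theta\mu_t)$, let $Y'$ be an independent copy, and put $\xi=Y_{1/2}-Y'_{1/2}\in\tilde B_p$. Take absolute values in (\ref{2.2}) and differentiate at $t=0$. This shows that the $m$th block of $\xi(s)$ has the law of $T_sU^\theta L_1^{(m)}$. Hence $\sup_s\rho(s)\|\xi(s)\|=\infty$ with probability at least $1/2$, a contradiction.

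{\it Step 2.} Let $L^1,\dots,L^n$ and $S$ be as in section 4, with bounded jumps. Divide $\mathbb T=\R/\mathbb Z$ into the arcs $\Delta_j=[(j-1)/n,j/n)$, indexed modulo $n$. For a multiple $N$ of $n$, identify $\ell_r^N(B)$ with the functions in $L^r(\mathbb T;B)$ that are constant on the arcs $[i/N,(i+1)/N)$. Let $\pi$ be a unit Poisson process independent of the $L^j$, and consider the block
\[
T_tf(v)=\E f(v+\pi_{Nt}/N),\qquad L_t=\sum_j1_{\Delta_j}L_t^j.
\]
Let $\tau_j(v)$ be the time spent in $\Delta_j$ by $v+\pi_{Nu}/N$, $0\le u\le1$. Applying Jensen's inequality in $\pi$ to the Riemann sums and passing to the limit, we get
\[
\E\|\Phi(L)(v)\|^r\le\E\Big\|\sum_jL^j_{\tau_j(v)}\Big\|^r.
\]
As $N\to\infty$ we have $\pi_{Nu}/N\to u$ locally uniformly, so $\tau_j(v)\to1/n$. The function $(t_j)\mapsto\E\|\sum_jL^j_{t_j}\|^r$ is continuous on $[0,1]^n$. Hence $\limsup_N\E\|\Phi(L)\|^r\le\E\|S\|^r$. Also $T_1U^\theta1_{\Delta_j}\to c_j$ a.e., where
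\[
c_j(v)=\int_0^\infty g(t)1_{\Delta_j}(v+t)dt
\]
if $\theta>0$, and $c_j=1_{\Delta_j}$ if $\theta=0$. By (\ref{6.1}) with $s=1$ and Fatou's lemma,
\begin{equation}\label{6.2}
\int_{\mathbb T}\E\Big\|\sum_jc_j(v)L_1^j\Big\|^rdv\le C\,\E\|S\|^r.
\end{equation}
If $\theta>0$, then $c_j\ge g(2/n)/n\ge n^{-\theta}/C$ on $\Delta_{j-1}$. By symmetry we may keep just one term of the sum on each arc. In both cases we obtain
\begin{equation}\label{6.3}
\frac1n\sum_j\E\|L_1^j\|^r\le Cn^{r\theta}\,\E\|S\|^r.
\end{equation}
Lemma \ref{l4.2} now gives $\kappa_n\le Cn^\theta$.

{\it Step 3.} Let $\theta=0$. In (\ref{6.3}) take for $L^1$ a finite sum $\sum_k\eta^kx_k$ with independent simple random walks $\eta^k$, and let the other processes be zero. As $n\to\infty$ we have $n\E\|L^1_{1/n}\|^r\to\sum_k\|x_k\|^r$. Since $\E\|\sum_k\varepsilon_kx_k\|^r\le C\E\|L_1^1\|^r$, the space $B$ has type $r$, and so $r\le2$.

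Finally let $p>0$ and consider the block $T_t=e^{-t/s}I$, $L=\eta^1x$ with $\|x\|=1$. As $r\le2$, we have $\E\|\Phi(L)\|^r\le\int_0^1e^{-ru/s}du\le s$. So (\ref{6.1}) gives $s^{1/p}\le Cs^{1/r}$ for all $s\le1$. Thus $p\le r$, and $B$ has type $p$. \qed

Say that $B$ has {\it property} $(D_p)$ if, for every strongly continuous semigroup on $B$, every continuous SC-semigroup with moments of order $p$ is differentiable on $\tilde B_p$ up to a translation. In these terms the extension theorem of \cite{DL} says that Hilbert spaces have $(D_2)$.

\begin{theorem}\label{t6.1}
Let $B$ be isomorphic to $\ell_r(B)$ for some $1\le r<\infty$.

{\rm(a)} For $0\le p<\infty$, the space $B$ has $(D_p)$ if and only if it is a KS space of type $p$. In particular, it has $(D_2)$ if and only if it is isomorphic to a Hilbert space.

{\rm(b)} For every $0\le\theta<\theta(B)$, the conclusion of Theorem {\rm\ref{t5.3}} fails for some $(T_t)$ and some symmetric SC-semigroup with moments of all orders.

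\noindent Moreover, an arbitrary separable Banach space $F$ is a KS space if and only if $\ell_1(F)$ has $(D_0)$.
\end{theorem}

{\it Proof.} The first equivalence and (b) follow from Theorem \ref{t5.1} and Lemmas \ref{l6.1} and \ref{l4.3}. A KS space has cotype $2$, and a space of type $2$ and cotype $2$ is isomorphic to a Hilbert space by Kwapie\'n's theorem \cite{Kw}. For the last assertion, note that (\ref{4.1}) passes to subspaces and to $\ell_1(F)$. \qed

Some structural hypothesis on $B$ is needed in (a), as one sees by combining two known results. Argyros and Motakis \cite{AM} constructed a separable space in which every infinite-dimensional closed subspace has the following properties. It admits $c_0$ as a spreading model, each operator on it is a scalar plus a strictly singular operator, and any product of three strictly singular operators on it is compact. Such a subspace has no finite cotype, so it is not a KS space. By Szankowski's theorem \cite[Theorem 1.g.6]{LTz}, one such subspace $B$ fails the compact approximation property. If a generator on $B$ were unbounded, its resolvents would have non-closed range and so be strictly singular. Then the compact operators $(\beta U_\beta)^3$ would tend boundedly and strongly to $I$, which is impossible. So $U$ is always invertible and $\tilde B_p=JB$. By Lemma \ref{l5.1}, $B$ has $(D_p)$ for every $p$.

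In \cite{DL} the translation is the mean of $\mu_t$, which lies in $H$. By Theorem \ref{t5.1} this choice works as soon as first moments exist. Below that threshold the translation must in general be taken in the entrance space.

\begin{theorem}\label{t6.2}
There are a contraction semigroup on a Hilbert space $H$ and an associated continuous SC-semigroup, with moments of every order $p<1$, for which {\rm(\ref{2.2})} cannot hold with $Y$ in $\tilde H_0$ and $b_t\in JH$ for all $t$.
\end{theorem}

{\it Proof.} For $k\ge1$ let $\tau_k=4^{-k}$. Let $H_k$ be $L^2(0,\infty)$ with the weight $\tau_k^{-2}$ on $(0,2\tau_k)$ and $1$ elsewhere. Let $(T_t)$ be the right shift on $H=\bigoplus_kH_k$. The vector $x_k=1_{(0,\tau_k)}\in H_k$ satisfies $\|T_ux_k\|\le2^k$ for all $u$, and $\|T_ux_k\|=2^{-k}$ for $u\ge2\tau_k$. Take independent Poisson processes $N^k$ of rate $2^k$ and put $L_t^k=N_t^kx_k-2^ktT_{2\tau_k}x_k$. Then $\int_0^tT_udL_u^k$ equals
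\[
\int_0^{t\wedge2\tau_k}T_ux_kdN_u^k+\int_{t\wedge2\tau_k}^tT_ux_k(dN_u^k-2^kdu)-2^k\int_{t\vee2\tau_k}^{t+2\tau_k}T_ux_kdu.
\]
For $0<p<1$ the three terms have $p$th moments at most $2\cdot2^{-k(1-p)}$, $(2^{-k}t)^{p/2}$ and $(2\tau_k)^p$. These bounds are summable, locally uniformly in $t$. So the products $\mu_t$ of the laws of these integrals form a continuous SC-semigroup on $H$ with the stated moments.

Suppose that (\ref{2.2}) holds with $b_t=Jh_t$, where $h_t=(h_t^k)\in H$. Let $\phi_k$ be the exponent of $T_1L^k$. Taking $s=1$ and using continuity in $t$, we get
\[
i\lan T_1h_t^k,a\ran=\int_0^t(\psi_1-\phi_k)(T_u^*a)du,\qquad a\in H_k.
\]
So $t^{-1}T_1h_t^k$ converges weakly as $t\to0$ to some $e_k\in H_k$, which vanishes on $(0,1)$ and satisfies $\psi_1(a)-\phi_k(a)=i\lan e_k,a\ran$. It follows that $T_1h_1^k=\int_0^1T_ue_kdu$, and that the $k$th component of $Y_1(1)$ has the law of
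\[
(N_1^k-2^k)T_1x_k+d_k,\qquad d_k=2^k(T_1x_k-T_{1+2\tau_k}x_k)-e_k.
\]
Both this component and its first term tend to zero in probability as $k\to\infty$. Hence $\|d_k\|\to0$. For a.e.\ $v\in(\tau_k,2\tau_k)$,
\[
h_1^k(v)=\int_1^{1+v}e_k(u)du\ge2^k\tau_k-\sqrt{2\tau_k}\,\|d_k\|=2^{-k}(1-\sqrt2\|d_k\|).
\]
Therefore $\|h_1^k\|\ge1-\sqrt2\|d_k\|$, which contradicts $h_1\in H$. \qed

\section{Lebesgue spaces and Brownian transition semigroups}

By Theorem \ref{t6.1}, the spaces $\ell_r$ and $L^r(\R^d)$, $1\le r<\infty$, have $(D_p)$ exactly when $p\le r\le2$. Cotype $2$ alone does not give $(D_0)$. Indeed, for $1\le r<q\le2$ the space $\ell_q(\ell_r)$ has cotype $2$, but for its unit vectors $e_{jk}$ the two sides of (\ref{4.1}) are $n^{1/r}$ and $Cn^{1/q}$. This is the example of \cite{KS}. We also have
\[
\theta(L^q)=\frac12-\frac1q,\qquad\theta(\ell_q(\ell_r))=\frac1r-\frac1q,\qquad1\le r\le2\le q<\infty.
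\]
The upper bounds come from Lemma \ref{l4.2}. For the lower bounds, test (\ref{4.2}) with Brownian motions along disjointly supported unit vectors, and with $L^j=\sum_{k\le n}\eta^{jk}e_{jk}$, respectively. The exponent $1/2-1/q$ is known from the Besov embeddings of $\gamma$-radonifying operators in Kalton {\it et al} \cite{KN}. The next theorem shows that the critical order may or may not be sufficient.

\begin{theorem}\label{t7.1}
Let $2<q<\infty$ and $0\le\theta\le1$. Consider the assertion that $(U^\theta\mu_t)$ is differentiable on $\tilde B_0$ up to a translation for all $(T_t)$ and all continuous SC-semigroups. For $B=L^q(\R^d)$ it holds if and only if $\theta\ge1/2-1/q$. For $B=\ell_q(\ell_1)$ it holds if and only if $\theta>1-1/q$.
\end{theorem}

{\it Proof.} By Theorems \ref{t5.3} and \ref{t6.1}, only the critical orders remain.

Let $B=L^q(\R^d)$ and $\theta=1/2-1/q$. By Lemmas \ref{l5.2}(c) and \ref{l5.3}, it suffices to show that $U^\theta$ satisfies $(E_q)$. We use Rosenthal's inequality in the following form. If $\xi$ is a symmetric infinitely divisible vector in $B$ with L\'evy measure $\Pi_\xi$, then
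\begin{equation}\label{7.1}
\|\xi\|_q\asymp\|(\E\xi^2)^{1/2}\|_B+\Big(\int\|x\|^q\Pi_\xi(dx)\Big)^{1/q},
\end{equation}
with constants depending only on $q$. See \cite{D} for the jump part; the Gaussian part follows from Fubini's theorem.

Let $L$ be as in $(E_q)$, with L\'evy measure $\Pi_L$. Put
\[
a(u,v)=(\E|T_uL_1(v)|^2)^{1/2},\qquad c(u)=\Big(\int\|T_ux\|^q\Pi_L(dx)\Big)^{1/q}.
\]
For $i=0,1,\dots$, the vector $T_i\Phi(L)$ has variance function $\int_i^{i+1}a(u,\cdot)^2du$ and L\'evy measure $\int_i^{i+1}T_u\Pi_L\,du$. So (\ref{7.1}) gives
\begin{equation}\label{7.2}
\Big\|\Big(\int_i^{i+1}a(u,\cdot)^2du\Big)^{1/2}\Big\|_B+\Big(\int_i^{i+1}c(u)^2du\Big)^{1/2}\le Ce^{\omega i}\|\Phi(L)\|_q.
\end{equation}
On the other hand, by (\ref{7.1}) and Minkowski's inequality,
\[
\|T_uU^\theta L_1\|_q\le C\Big\|\int_0^\infty g(t)a(u+t,\cdot)dt\Big\|_B+C\int_0^\infty g(t)c(u+t)dt.
\]
For $u\le1$ and $u+t\in[i,i+1]$ we have $g(t)\le Ce^{-\alpha i}t^{\theta-1}$. By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{\theta-1}$ maps $L^2(\R)$ boundedly into $L^q(\R)$. Apply this to the restrictions of $a(\cdot,v)$ and $c$ to $[i,i+1]$. Fubini's theorem and (\ref{7.2}) then give
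\[
(\E[JU^\theta L_1]_q)^{1/q}\le C\sum_{i\ge0}e^{-(\alpha-\omega)i}\|\Phi(L)\|_q,
\]
which is $(E_q)$.

Now let $B=\ell_q(\ell_1)$ and $\theta=1-1/q$. The assertion would imply (\ref{6.2}) with $r=q$. Take $L^1=\sum_{k\le n}\eta^ke_{1k}$ and let the other processes be zero. Then $\|S\|$ is dominated by a Poisson variable of mean one, while $\E\|L_1^1\|^q\ge n^q/C$. For $1/n\le u\le1$ we have $c_1(-u)\ge g(2u)/n\ge u^{-1/q}/(Cn)$. So the left side of (\ref{6.2}) is at least $(\log n)/C$, while its right side is bounded. \qed

Finally, let $(T_t)$ be the Brownian transition semigroup on $H=L^2(\R^d)$, one of the examples of \cite{DL}. Each entrance path has a unitary Fourier transform of the form $\hat x(s,\xi)=e^{-s|\xi|^2/2}f(\xi)$, and
\[
[x]_2=\int_{\R^d}|f(\xi)|^2\,\frac{1-e^{-|\xi|^2}}{|\xi|^2}\,d\xi.
\]
Thus $\tilde H_2$ is the Sobolev space $H^{-1}(\R^d)$. The enlargement $\bar H$ of \cite{DL}, which is the completion of $\tilde H_2$ for the norm $[Ux]_2^{1/2}$, is $H^{-3}(\R^d)$. So here Theorem \ref{t3.1} gains two derivatives, and Theorem \ref{t3.2} shows that no further gain is possible. For general $0<p<\infty$, (\ref{2.1}) shows that $f$ is tempered when $x\in\tilde H_p$. The heat semigroup characterization of Besov spaces \cite[Section 2.6.4]{T} then identifies the optimal state space $\tilde H_p$ with $B^{-2/p}_{2,p}(\R^d)$.

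\end{document}
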